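\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\ind}{\mathbf 1}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\MM}{\mathbb M}
\newcommand{\LL}{\mathbb L}
\newcommand{\LF}{\mathcal F}
\newcommand{\LK}{\mathcal K}
\newcommand{\LU}{\mathcal U}
\newcommand{\Us}{\mathsf U}
\newcommand{\ns}{\mathsf n}
\newcommand{\CR}{\operatorname{CR}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\Var}{\operatorname{Var}}
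\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\wick}[1]{\,{:}#1{:}\,}

\title{Euclidean neighborhoods and small holes of the first passage sets of the 2D GFF}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lupu expanded the $\varepsilon$-neighborhood of a first passage set of the planar Gaussian free field into half-integer powers of $1/|\log\varepsilon|$, with distances measured by the conformal radius. He conjectured that such an expansion also exists for the Euclidean distance. We prove that it does, to all orders, and we treat many other ways of measuring the holes as well. The coefficients are combinations of restricted odd Wick powers, with constants given by the SLE$_4$ loop measure. Our formula for these constants contains a correction to the conjectured one, which first enters at the third term.

The expansion holds almost surely and in every $L^p$. In $L^2$, the error after $N$ terms is at most $C^{N+1}N!\,|\log\varepsilon|^{-N-1/2}$, so that a suitable truncation is accurate up to a power of $\varepsilon$. This bound is new for the conformal radius too. We also prove Lupu's conjecture that the shapes of the small holes are asymptotically independent SLE$_4$ loops.
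\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The first passage sets (FPS) of the two-dimensional continuum Gaussian free field (GFF) were constructed by Aru, Lupu and Sep\'ulveda \cite{ALS1,ALS2}. Let $\Phi$ be a GFF with boundary value $v>0$ in a bounded simply connected domain $D$. Its FPS $A$ of level $0$ plays the role of the part of $\{\Phi\geq 0\}$ attached to $\partial D$. It has zero area, but it carries a positive measure $\nu_A$, the part of $\Phi$ that lives on $A$. By \cite{ALS1}, the indicator function of the $\varepsilon$-neighborhood of $A$ is equivalent to $2|\log\varepsilon|^{-1/2}\nu_A$.

Lupu \cite[Theorem 5.1]{Lupu} went to all orders for neighborhoods defined by the conformal radius $\CR$. Put $\psi_n=\E[\wick{\Phi^n}|A]$, where $\wick{\Phi^n}$ is the $n$-th Wick power. The field $\psi_n$ is supported on $A$ for odd $n$, and $\psi_1=\nu_A$. His theorem is the asymptotic expansion
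\begin{equation}\label{Eq Lupu}
\ind_{\{\CR(z,D\setminus A)<\varepsilon\CR(z,D)\}}\sim\sum_{k\geq0}\frac{(-\pi)^k}{k!\,(k+1/2)}\,\frac{\psi_{2k+1}}{|\log\varepsilon|^{k+1/2}},
\end{equation}
valid at each fixed order in $L^2(d\PP,H^{-\eta}(\C))$, $\eta>0$. It is a counterpart of Le Gall's expansion of the planar Wiener sausage \cite{LeGall}. Le Gall's neighborhoods are Euclidean, whereas the proof of \eqref{Eq Lupu} depends on the exact law of the conformal radius. The Euclidean case was left as \cite[Conjecture 9.2]{Lupu}. To our knowledge, only its leading term was known.

\bigskip

In this work we obtain the full Euclidean expansion. Let $\hat\mu$ be the probability law of an SLE$_4$ loop $\Gamma$ surrounding $0$, taken modulo dilations (Section \ref{Subsec loop}). Let $\capa$ denote the logarithmic capacity. Define smooth functions $M_j$ on $D$ by
\[
\sum_{j\geq0}M_j(z)\frac{(-s)^j}{j!}=\CR(z,D)^{s/2\pi}\;\frac{\sinh\sqrt{\pi s}}{\sqrt{\pi s}}\;\hat\mu\Big[\Big(\frac{d(0,\Gamma)}{\capa(\Gamma)}\Big)^{s/2\pi}\Big],
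\]
and set
\[
\Psi_k=\sum_{j=0}^k\frac{(-1)^j(2k+1)!}{2^j\,j!\,(2k-2j+1)!}\,M_j\,\psi_{2k-2j+1}.
\]

\begin{thm}[Special case of Theorem \ref{Thm main}]\label{Thm intro}
Assume that $\partial D$ has upper Minkowski dimension less than $2$, and write
\[
\ind_{\{z\in D:\ d(z,A)<\varepsilon\}}=\sum_{k=0}^{N-1}\frac{(-\pi)^k}{k!\,(k+1/2)}\,\frac{\Psi_k}{|\log\varepsilon|^{k+1/2}}+R_{N,\varepsilon}.
\]
For every $\eta>0$ there are $C,c,c'>0$ such that, for all $N\geq0$ and $\varepsilon\in(0,1/2)$,
\[
\E\big[\|R_{N,\varepsilon}\|^2_{H^{-\eta}(\C)}\big]^{1/2}\leq \frac{C^{N+1}N!}{|\log\varepsilon|^{N+1/2}}.
\]
For $N=\lfloor c'|\log\varepsilon|\rfloor$, the left-hand side is $O(\varepsilon^c)$. For fixed $N$, one has $\|R_{N,\varepsilon}\|_{H^{-\eta}(\C)}=O(|\log\varepsilon|^{-N-1/2})$ almost surely, and in $L^p$ for all $p<\infty$.
\end{thm}

Theorem \ref{Thm main} covers all the neighborhoods of \cite[Theorem 5.1 and Conjecture 9.2]{Lupu}, under the boundary assumptions made there. It also allows one to measure the holes of $A$ by their diameter, area or capacity, and to weight them according to their shape. For the conformal radius it gives \eqref{Eq Lupu}, with the stronger error bounds above. The factor $N!$ cannot be replaced by a smaller power of $N!$ (Remark \ref{Rem optimal}). The weighted version proves \cite[Conjecture 9.1]{Lupu}.

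\begin{thm}[Theorem \ref{Thm shapes}]\label{Thm shapes intro}
Assume that $\Leb\{z\in D: d(z,\partial D)<\varepsilon\}=o(|\log\varepsilon|^{-1/2})$. Given $A$, sample $n$ independent uniform points in $\{z\in D:d(z,A)<\varepsilon\}$. As $\varepsilon\to0$, the points and the shapes of the holes around them converge in law, jointly with $A$. The limiting points are conditionally i.i.d.\ with law $\nu_A/\nu_A(A)$. The limiting shapes are i.i.d.\ with law $\hat\mu$, and are independent of $A$ and of the points.
\end{thm}

\bigskip

The powers and the fields in Theorem \ref{Thm intro} are those predicted in \cite{Lupu}, but the constants are given by a different formula. Consider the following functions of the shape of $\Gamma$, where $\CR(0,\Gamma)$ is the conformal radius of its interior:
\[
X=\frac1{2\pi}\log\frac{\capa(\Gamma)}{\CR(0,\Gamma)},\qquad Y=\frac1{2\pi}\log\frac{\CR(0,\Gamma)}{d(0,\Gamma)}.
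\]
The conjectured constants have generating function $\hat\mu[e^{-sY}]$. This would be correct if the shape of a small hole decoupled from its conformal radius to all orders. In fact it decouples from its \emph{capacity}, and the generating function is
\[
\hat\mu[e^{-s(X+Y)}]\,/\,\hat\mu[e^{-sX}].
\]
Both formulas give the same first two terms. The third terms differ by $6\pi^2\Cov(X,Y)|\log\varepsilon|^{-5/2}\nu_A$. We show that $X$ and $Y$ are dependent, but we have not proved that their covariance is non-zero. So we determine every coefficient, without excluding a numerical coincidence with the conjectured values. When the holes are measured by their diameter or capacity, we do prove that the uncorrected formula fails (Section \ref{Subsec comparison}).

\bigskip

As in \cite{Lupu}, we condition on thin local sets, and we use a reexpansion identity for Hermite polynomials proved there. Two steps are different. First, we find the joint law of the size and the shape of the hole around a point, up to an error that is exponentially small in the logarithm of the size. This rests on the inversion invariance of the whole-plane CLE$_4$, due to Kemppainen and Werner \cite{KW}. Second, instead of stopping at a two-valued set of fixed height, we explore nested CLE$_4$ loops until two given points are separated. No limits then have to be interchanged, and all orders are controlled at once.

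Several other works are close to these steps. Our splitting of the logarithmic conformal radius of a CLE$_4$ loop into two independent parts is modeled on the joint law of extremal distance and conformal radius found in \cite{ALS3}; see also \cite{ARS}. The law of $X$ comes from Ang, Cai, Sun and Wu \cite{ACSW}. Martingales along iterated CLE$_4$ were used for the multiplicative chaos in \cite{APS}, and the number of loops around two points was studied in \cite{MWW}. For CLE$_4$ gaskets, Aru and Lupu \cite{AL} recently obtained leading-order Euclidean asymptotics whose constants involve $\hat\mu$. Theorem \ref{Thm shapes intro} has a Brownian predecessor in \cite{Werner}.

\subsection*{Organization of the article}
Section \ref{Sec prelim} collects the results that we use. In Section \ref{Sec estimates} we study the hole around one point. Section \ref{Sec AE} contains the general expansion and its proof. In Section \ref{Sec shapes} we deduce Theorem \ref{Thm shapes intro} and compare our constants with the conjectured ones. Section \ref{Sec open} lists two open questions.

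\section{Preliminaries}\label{Sec prelim}

We use the normalization of \cite{Lupu}: the Green's function satisfies $G_D(z,w)\sim\frac1{2\pi}\log|z-w|^{-1}$ near the diagonal, and the height gap is $2\lambda=\sqrt{\pi/2}$. The constants $C,c>0$ may change from line to line. They never depend on $N$, $n$ or $\varepsilon$, unless indicated by a subscript.

\subsection{Hermite polynomials and Wick powers}

Define polynomials $Q_n$ by
\begin{equation}\label{Eq Q}
\sum_{n\geq0}\frac{\gamma^n}{n!}Q_n(x,y)=e^{\gamma x-\gamma^2y/2}.
\end{equation}
If $\mathcal N$ is a centered Gaussian of variance $y'$, then $\E[Q_n(x+\mathcal N,y+y')]=Q_n(x,y)$. In particular, $Q_n(W_t,t)$ is a martingale when $W$ is a standard Brownian motion. For $h\in\R$, set
\[
\Theta(h,t)=\sqrt{\frac2{\pi t}}\int_0^he^{-x^2/(2t)}dx\quad\text{if }t>0,\qquad \Theta(h,t)=\operatorname{sgn}(h)\quad\text{if }t\leq0.
\]
This function is odd in $h$. For $h>0$ it equals $\PP(T_h>t)$, where $T_h$ is the time that $W$ takes to go from $h$ to $0$. Recall that $\E[e^{-sT_h}]=e^{-h\sqrt{2s}}$. By \cite[Proposition 5.11]{Lupu}, for $|y|<L$,
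\begin{equation}\label{Eq reexp}
\Theta(h,L-y)=\sum_{k\geq0}a_k\frac{Q_{2k+1}(h,y)}{L^{k+1/2}},\qquad a_k=\frac{1}{\sqrt{2\pi}}\,\frac{(-1)^k}{2^k\,k!\,(k+1/2)}.
\end{equation}

The norm of $H^{-\eta}(\C)$ decreases with $\eta$, so we fix $\eta\in(0,1)$ from now on. For real functions,
\[
\|f\|_{H^{-\eta}}^2=\iint f(z)\LK_\eta(z-w)f(w)\,d^2z\,d^2w,\qquad 0<\LK_\eta(z)\leq C|z|^{2\eta-2},
\]
where $\LK_\eta$ is the radial Bessel kernel \cite[Section 2.2]{Lupu}. We write $\LL^p=L^p(d\PP,H^{-\eta}(\C))$.

The Wick power $\wick{\Phi^n}$ is the limit of $Q_n(\Phi_\delta,\Var\Phi_\delta)$, where $\Phi_\delta$ is the convolution of $\Phi$ with a smooth radial mollifier supported in $\delta\D$. Its two-point function is a polynomial in $G_D(z,w)$. By Young's inequality, $g\mapsto g\wick{\Phi^n}$ therefore extends from $C_c^\infty(D)$ to a continuous map $L^2(D)\to\LL^2$. By hypercontractivity \cite[Chapter 5]{Janson}, its values belong to every $\LL^p$, $p<\infty$. For $g\in L^2(D)$ we define
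\[
g\,\psi_n=\E\big[g\wick{\Phi^n}\big|A\big]\in\bigcap_{p<\infty}\LL^p.
\]
If $g$ is smooth, this agrees on $D$ with the usual product.

\subsection{First passage sets and nested CLE$_4$}\label{Subsec exploration}

We recall facts from \cite{ASW,ALS1}, which are also reviewed in \cite[Section 2.3]{Lupu}. For $a<v<b$ with $b-a\geq2\lambda$, the two-valued set $A_{a,b}$ is the unique bounded-type thin local set whose labels belong to $\{a,b\}$. It is a function of $\Phi$. The FPS $A$ is the closure of $\bigcup_bA_{0,b}$. The labeled set $A_{0,b}$ is a function of $A$, and its holes with label $0$ are holes of $A$. We write $O(z)$ for the component of $D\setminus A$ containing $z$.

Fix $b\in2\lambda\N$ with $b>v$, and let $A^{(1)}=A_{0,b}$. To obtain $A^{(n+1)}$ from $A^{(n)}$, add in each hole of label $h>0$ the two-valued set of levels $h\pm2\lambda$. Holes of label $0$ are left unchanged. Let $\LF_n$ be the $\sigma$-algebra generated by the first $n$ steps and their labels. Let $O_n(z)$ be the hole of $A^{(n)}$ containing $z$, let $h_n(z)$ be its label, and put
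\[
V_n(z)=\frac1{2\pi}\log\frac{\CR(z,D)}{\CR(z,O_n(z))}.
\]
This exploration has the following properties \cite{ASW}.
\begin{enumerate}
\item[(E1)] Each $A^{(n)}$ is a thin local set. Given $\LF_n$, the fields in its holes are independent GFFs, whose boundary values are the labels. In a hole of positive label, the next step is a CLE$_4$, and the label increments are i.i.d.\ uniform in $\{\pm2\lambda\}$ and independent of the loops.
\item[(E2)] For fixed $z$, the sequence $(h_n(z),V_n(z))_{n\geq1}$ has the law of $(W_{t_n},t_n)_{n\geq1}$, with $W_0=v$. Here $t_1$ is the exit time from $(0,b)$. If $W_{t_n}>0$, then $t_{n+1}$ is the first time after $t_n$ at which $|W-W_{t_n}|=2\lambda$. Otherwise $t_{n+1}=t_n$.
\item[(E3)] If the exploration is also stopped at a label $b'\in2\lambda\N$, $b'>b$, it produces $A_{0,b'}$.
\end{enumerate}

Part (2) of the next lemma is a case of \cite[Proposition 8.17]{Lupu}, which is stated there without proof.

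\begin{lemma}\label{Lem exploration}
\begin{enumerate}
\item For fixed $z$, a.s.\ $h_n(z)=0$ for some $n$, and then $O(z)=O_n(z)$. Up to null sets, $\bigvee_n\LF_n=\sigma(A)$.
\item For $g\in L^2(D)$ and $k,n\geq1$, one has $\E[g\,\psi_k|\LF_n]=g\,Q_k(h_n,V_n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion follows from (E2) and (E3). Applied to rational $z$, it gives $\sigma(A)\subset\bigvee_n\LF_n$. Conversely, take $b'>b+2\lambda n$, and let $\mathcal G\supset\LF_n$ be generated by the exploration in (E3). The conditional law of $\Phi$ given $\mathcal G$ depends only on the labeled set $A_{0,b'}$, hence only on $A$. An event $E\in\LF_n$ is determined by $\Phi$, so $\ind_E=\PP(E|\mathcal G)$ is $\sigma(A)$-measurable.

For (2), we may assume by continuity that $g\in C_c^\infty(D)$. Given $\LF_n$, the variable $\Phi_\delta(z)$ is Gaussian. Denote its conditional mean by $h_{n,\delta}$ and its conditional variance by $\Var\Phi_\delta(z)-V_{n,\delta}$. Then
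\[
\E[Q_k(\Phi_\delta(z),\Var\Phi_\delta(z))|\LF_n]=Q_k(h_{n,\delta},V_{n,\delta}),\qquad |h_{n,\delta}|\leq b+2\lambda n.
\]
If $\delta<d(z,A^{(n)})$, then $(h_{n,\delta},V_{n,\delta})=(h_n(z),V_n(z))$. Otherwise, Koebe's theorem gives
\[
0\leq V_{n,\delta}\leq\Var\Phi_\delta(z)\leq\frac1{2\pi}\log\frac{\CR(z,D)}\delta+C\leq V_n(z)+C.
\]
By (E2), $V_n(z)$ has moments of all orders, which do not depend on $z$. Dominated convergence as $\delta\to0$ concludes the proof.
\end{proof}

\subsection{The SLE$_4$ loop measure}\label{Subsec loop}

Let $\LU$ be the set of bounded simply connected domains containing $0$. For $O\in\LU$, let $\phi_O:\D\to O$ be the conformal map with $\phi_O(0)=0$ and $\phi_O'(0)>0$. These maps give $\LU$ its Borel structure. Put $\CR(O)=\phi_O'(0)$ and $d(O)=d(0,\partial O)$, and let $\capa(O)$ be the logarithmic capacity of $\overline O$. Classically \cite{Pom},
\begin{equation}\label{Eq classical}
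\begin{gathered}
d(O)\leq\CR(O)\leq4d(O),\qquad 2\capa(O)\leq\diam(O)\leq4\capa(O),\\
\pi\CR(O)^2\leq\Leb(O)\leq\pi\capa(O)^2.
\end{gathered}
\end{equation}
Set $X(O)=\frac1{2\pi}\log(\capa(O)/\CR(O))\geq0$. If $O$ is a Jordan domain, let $\iota O$ be the interior of the image of $\partial O$ under $w\mapsto1/w$. Then $\CR(\iota O)=1/\capa(O)$.

Let $\phi_1,\phi_2,\dots$ be i.i.d.\ copies of $\phi_O$, where $O$ is the interior of the outermost loop around $0$ of a CLE$_4$ in $\D$. Define
\[
\Delta_n=\phi_1\circ\dots\circ\phi_n(\D),\qquad \xi_i=-\frac1{2\pi}\log\phi_i'(0),\qquad S_n=\xi_1+\dots+\xi_n.
\]
The $n$-th nested CLE$_4$ loop around $0$ in a domain $O\in\LU$ is then distributed as the boundary of $\phi_O(\Delta_n)$. By \cite{SSW}, or by (E2),
\begin{equation}\label{Eq xi}
\E[e^{-s\xi_1}]=1/\cosh\sqrt{\pi s},\qquad \operatorname{Re}s>-\pi/4.
\end{equation}
This function is integrable on the imaginary axis, so $\xi_1$ has a bounded density. CLE$_4$ loops are simple and do not touch the boundary \cite{SW}. Thus $\theta:=\E[\sup|\phi_1|]<1$, and the Schwarz lemma gives
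\begin{equation}\label{Eq contraction}
\Delta_n\subset\delta_n\D,\qquad\text{where }\delta_n=\prod_{i=1}^n\sup|\phi_i|\text{ and }\E[\delta_n]=\theta^n.
\end{equation}

Now let $(\Omega_j)_{j\in\mathbb Z}$ be the decreasing sequence of the interiors of the loops around $0$ in a whole-plane nested CLE$_4$. It is indexed up to a shift.

\begin{thm}[Kemppainen--Werner {\cite[Theorem 1, Sections 2.3 and 3]{KW}}]\label{Thm KW}
The law of the set $\{\Omega_j\}$ is invariant under dilations and under $\iota$. For each $R>0$, the $\Omega_j$ contained in $R\D$ form a Markov chain with transition $O\mapsto\phi_O(\Delta_1)$. The intensity measure $\E\sum_j\delta_{\Omega_j}$ is the image of $c_0\frac{dt}t\otimes\hat\mu$ under $(t,O)\mapsto tO$, for a constant $c_0\in(0,\infty)$ and a probability measure $\hat\mu$ on $\{\CR=1\}$.
\end{thm}

We view $\hat\mu$ as a law on domains, or loops, modulo dilations.

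\begin{thm}[Ang--Cai--Sun--Wu {\cite[Theorems 1.1 and 1.3]{ACSW}}]\label{Thm ACSW}
The above intensity measure is a multiple of the SLE$_4$ loop measure of \cite{Zhan}, restricted to the loops around $0$. Moreover,
\begin{equation}\label{Eq X}
\hat\mu[e^{-sX}]=\frac{\sqrt{\pi s}}{\sinh\sqrt{\pi s}},\qquad s>-\pi.
\end{equation}
\end{thm}

Thus $\hat\mu$ is the measure $\hat\mu^{\rm loop}_{\mathrm{SLE}_4}$ of \cite{Lupu}, and $2\pi X$ is the electrical thickness of the loop.

\section{Estimates on the hole around a point}\label{Sec estimates}

\subsection{Gauges and weights}\label{Subsec gauges}

Let $\mathcal S$ be the class of univalent maps $\phi$ on $\D$ with $\phi(0)=0$ and $\phi'(0)=1$. A \emph{gauge} is a Borel function $r:\LU\to(0,\infty)$ such that
\[
r(tO)=t\,r(O)\quad(t>0),\qquad C^{-1}d(O)\leq r(O)\leq C\capa(O).
\]
A \emph{weight} is a bounded, dilation-invariant Borel function $F:\LU\to\R$. In both cases we also require stability under small conformal distortions: for all $\phi\in\mathcal S$, all $\delta\leq1/10$ and all Jordan domains $O\in\LU$ contained in $\delta\D$,
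\begin{equation}\label{Eq stable}
\Big|\log\frac{r(\phi(O))}{r(O)}\Big|\leq C\delta,\qquad |F(\phi(O))-F(O)|\leq C\delta.
\end{equation}

The coefficient bounds in $\mathcal S$ give $|\phi'-1|\leq6\delta$ on $\delta\D$. So $\phi$ is $(1+C\delta)$-bi-Lipschitz there, and $|\phi(w)-w|\leq6\delta|w|$. Together with \eqref{Eq classical}, this shows that $d$, $\CR$, $\diam$, $\Leb^{1/2}$ and $\capa$ are gauges; for $\capa$, use the transfinite diameter. The distance from $0$ to $\partial O$ in any norm is a gauge too.

Let $\mathfrak K$ be the compact space of non-empty compact subsets of $\overline\D$, with the Hausdorff distance. Call $[O]=\partial O/\max_{\partial O}|w|\in\mathfrak K$ the \emph{shape} of $O$. By the same distortion bound, every Lipschitz function of $[O]$ is a weight.

We fix a gauge $r$ and a weight $F$, and put
\[
Y=\frac1{2\pi}\log\frac{\CR}r,\qquad Z=X+Y=\frac1{2\pi}\log\frac{\capa}r.
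\]
These functions are dilation invariant, and
\begin{equation}\label{Eq YZ}
Y\leq C,\qquad -C\leq Z\leq X+C.
\end{equation}
In particular, $|Z|$ has an exponential moment under $\hat\mu$.

\subsection{The shape decouples from the capacity}

In this subsection and the next one, $\Omega$ has law $\hat\mu$ and $\CR(\Omega)=1$.

\begin{lemma}\label{Lem reverse}
Let $\Omega$ be independent of $\Delta_n$. Set $\Omega'=\phi_\Omega(\Delta_n)$ and $S'=\frac1{2\pi}\log(\capa(\Omega)/\capa(\Omega'))$. Then $\Omega'/\CR(\Omega')$ has law $\hat\mu$, the variable $S'$ has the law of $S_n$, and they are independent.
\end{lemma}

\begin{proof}
Let $\Pi=\E\sum_j\delta_{(\Omega_j,\Omega_{j+n})}$. Apply the Markov property of Theorem \ref{Thm KW} and let $R\to\infty$. This shows that $\Pi$ is the image of $c_0\frac{dt}t\otimes\PP$ under $t\mapsto(t\Omega,t\Omega')$. Choose $\chi\geq0$ with $c_0\int\chi(t)\frac{dt}t=1$. Let $H\geq0$ be a function of pairs that is invariant under simultaneous dilations. Let $\ell>0$ be a function of pairs that is homogeneous of degree $1$ or $-1$. Integrating first over $t$ gives
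\[
\int\chi(\ell)\,H\,d\Pi=\E[H(\Omega,\Omega')].
\]
By Theorem \ref{Thm KW}, $\Pi$ is invariant under $(O,O')\mapsto(\iota O',\iota O)$. This map turns $\ell=\CR(O)$ into $1/\capa(O')$, which is again an admissible $\ell$. Hence $(\Omega,\Omega')$ and $(\iota\Omega',\iota\Omega)$ have the same law modulo dilations. The case $n=0$ shows that $\hat\mu$ is invariant under $\iota$.

For the first pair, $\frac1{2\pi}\log(\CR(\Omega)/\CR(\Omega'))=S_n$ is independent of $\Omega$. For the second pair, the same quantity is $S'$. So $S'$ has the law of $S_n$ and is independent of $\iota\Omega'$ modulo dilations, whose law is $\hat\mu$. Applying $\iota$ once more gives the claim.
\end{proof}

Let $\tau\geq0$ be a random variable with
\[
\E[e^{-s\tau}]=\frac{\tanh\sqrt{\pi s}}{\sqrt{\pi s}}.
\]
For instance, take the exit time from $(-2\lambda,2\lambda)$ of a Brownian motion with uniform starting point. If $\tau$ is independent of $\Omega$, then \eqref{Eq xi} and \eqref{Eq X} show that
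\begin{equation}\label{Eq split}
\xi_1\overset{\rm law}{=}\tau+X(\Omega).
\end{equation}
This identity lets us replace an arbitrary initial domain by a stationary one, without any deconvolution.

\begin{prop}\label{Prop n loop}
Let $O\in\LU$, $n\geq1$, and $O^n=\phi_O(\Delta_n)$. Let $\tau$, $S_{n-1}$ and $\Omega$ be independent. For every $t\in\R$,
\[
\Big|\E\Big[F(O^n)\ind_{\{\frac1{2\pi}\log\frac{\CR(O)}{r(O^n)}>t\}}\Big]-\E\big[F(\Omega)\ind_{\{\tau+S_{n-1}+Z(\Omega)>t\}}\big]\Big|\leq C\,(1\wedge e^{-ct}).
\]
The constants $C,c$ depend only on $r$ and $F$.
\end{prop}

\begin{proof}
Denote the left-hand side by $e_n$, and put $\Lambda=\frac1{2\pi}\log(\CR(O)/r(O^n))$. Clearly $e_n\leq C$. We prove two further bounds.

By \eqref{Eq YZ}, $\Lambda=S_n+Y(O^n)\leq S_n+C$. By \eqref{Eq YZ} and \eqref{Eq split}, $\tau+S_{n-1}+Z(\Omega)$ is stochastically dominated by $S_n+C$ as well. Since $1/2<\pi/4$, \eqref{Eq xi} gives
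\begin{equation}\label{Eq small n}
e_n\leq Ce^{-t/2}\,\E[e^{\xi_1/2}]^n.
\end{equation}

Next let $n\geq2$, and put $\Delta'=\phi_2\circ\dots\circ\phi_n(\D)$. By \eqref{Eq contraction}, $\Delta'\subset\delta\D$ for a random $\delta$ with mean $\theta^{n-1}$. By \eqref{Eq split}, we can construct $(\phi_1,\tau,\Omega)$, independently of $\phi_2,\dots,\phi_n$, so that $\tau$ and $\Omega$ are independent and $\xi_1=\tau+X(\Omega)$. Set
\[
\Omega'=\phi_\Omega(\Delta'),\qquad S'=\frac1{2\pi}\log\frac{\capa(\Omega)}{\capa(\Omega')},\qquad \tilde\Lambda=\tau+S'+Z(\Omega').
\]
By Lemma \ref{Lem reverse}, the second expectation in the statement equals $\E[F(\Omega')\ind_{\{\tilde\Lambda>t\}}]$. Moreover, $S'$ is independent of $\tau+Z(\Omega')$, so the density of $\tilde\Lambda$ is bounded by the supremum of that of $\xi_1$.

We have $O^n=\varphi(\Delta')$, where $\varphi=\phi_O\circ\phi_1$ and $\varphi'(0)=\CR(O)e^{-2\pi\xi_1}$. Apply \eqref{Eq stable} to $\varphi/\varphi'(0)$ and to $\phi_\Omega$. On the event $\{\delta\leq1/10\}$, we get
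\begin{align*}
\Lambda&=\xi_1-\tfrac1{2\pi}\log r(\Delta')+O(\delta),\\
\tilde\Lambda&=\tau+X(\Omega)-\tfrac1{2\pi}\log r(\Omega')=\xi_1-\tfrac1{2\pi}\log r(\Delta')+O(\delta),
\end{align*}
and $|F(O^n)-F(\Omega')|\leq C\delta$. With $\delta_*=\theta^{n/2}/10$, Markov's inequality and the density bound give
\begin{equation}\label{Eq large n}
e_n\leq C\,\PP(\delta>\delta_*)+C\delta_*+C\,\PP(|\tilde\Lambda-t|\leq C\delta_*)\leq C\theta^{n/2}.
\end{equation}
This bound is trivially true for $n=1$.

Choose $\alpha\in(0,1)$ so small that $\E[e^{\xi_1/2}]^\alpha\,\theta^{(1-\alpha)/2}\leq1$. Multiply \eqref{Eq small n} raised to the power $\alpha$ by \eqref{Eq large n} raised to the power $1-\alpha$. This gives $e_n\leq Ce^{-\alpha t/2}$.
\end{proof}

\subsection{The hole of a first passage set}

Let $\Us$ be uniform on $[-2\lambda,2\lambda]$ and independent of $\Omega$. Let $h\in\{0,2\lambda,4\lambda,\dots\}$. Let $\ns_0$ be the hitting time of $0$ by a symmetric random walk with steps $\pm2\lambda$, started at $h$ and independent of everything else. By (E1) and Lemma \ref{Lem exploration}, $O^{\ns_0}=\phi_O(\Delta_{\ns_0})$ has the law of the hole around $0$ of an FPS from level $h$ to level $0$ in $O$. Here $\Delta_0=\D$.

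\begin{cor}\label{Cor one point}
Uniformly in $O\in\LU$, in $h$ and in $t\in\R$,
\[
\Big|\E\Big[F(O^{\ns_0})\ind_{\{\frac1{2\pi}\log\frac{\CR(O)}{r(O^{\ns_0})}>t\}}\Big]-\E\big[F(\Omega)\,\Theta(h+\Us,t-Z(\Omega))\big]\Big|\leq C\,(1\wedge e^{-ct}).
\]
\end{cor}

\begin{proof}
If $h=0$, the first expectation vanishes for $t\geq C$ by \eqref{Eq YZ}. The second one is zero, because $\Theta$ is odd in its first variable.

If $h\geq2\lambda$, we average Proposition \ref{Prop n loop} over $n=\ns_0$. It remains to identify the law of $\tau+S_{\ns_0-1}$. Put $x=\sqrt{\pi s}=2\lambda\sqrt{2s}$ for $s>0$. Optional stopping for the walk gives $\E[(\cosh x)^{-\ns_0}]=e^{-h\sqrt{2s}}$. Therefore
\[
\E\big[e^{-s(\tau+S_{\ns_0-1})}\big]=\frac{\tanh x}x\,\cosh x\;e^{-h\sqrt{2s}}=\frac{\sinh x}x\,e^{-h\sqrt{2s}}=\E\big[e^{-(h+\Us)\sqrt{2s}}\big].
\]
As $h+\Us>0$ a.s., $\tau+S_{\ns_0-1}$ has the law of $T_{h+\Us}$. Its tail function is $\E[\Theta(h+\Us,\cdot)]$.
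\end{proof}

\section{Asymptotic expansion of the neighborhoods}\label{Sec AE}

\subsection{Presentation of the expansion}

Let $D$ be any bounded simply connected domain, and let $r$ be a gauge and $F$ a weight. Fix a Borel set $D_0\subset D$ and a deterministic Borel function $\omega:D_0\to(0,\infty)$, which sets the local scale. We assume that
\begin{equation}\label{Eq u}
u(z):=\frac1{2\pi}\log\frac{\omega(z)}{\CR(z,D)}\quad\text{belongs to }L^q(D_0)\text{ for every }q<\infty.
\end{equation}
For $\varepsilon\in(0,1)$, put $L=\frac1{2\pi}|\log\varepsilon|$. The function to be expanded is
\[
I_\varepsilon(z)=\ind_{\{z\in D_0\setminus A\}}\;F(O(z)-z)\;\ind_{\{r(O(z)-z)<\varepsilon\,\omega(z)\}}.
\]
For $\operatorname{Re}s>-\pi$, let
\begin{equation}\label{Eq m}
m(s)=\frac{\sinh\sqrt{\pi s}}{\sqrt{\pi s}}\;\hat\mu\big[Fe^{-sZ}\big].
\end{equation}
This function is holomorphic by \eqref{Eq X} and \eqref{Eq YZ}. Define $M_j(z)$ for $z\in D_0$ by
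\[
e^{-su(z)}m(s)=\sum_{j\geq0}M_j(z)\frac{(-s)^j}{j!},
\]
and set $M_j=0$ outside $D_0$. On $D_0$, the function $M_j$ is a polynomial in $u$, so $M_j\in L^2(D)$. We may therefore define
\[
\Psi_k=\sum_{j=0}^k\frac{(-1)^j(2k+1)!}{2^j\,j!\,(2k-2j+1)!}\,M_j\,\psi_{2k-2j+1},\qquad R_{N,\varepsilon}=I_\varepsilon-\sum_{k=0}^{N-1}\frac{a_k\Psi_k}{L^{k+1/2}}.
\]
Note that $a_kL^{-k-1/2}=\frac{(-\pi)^k}{k!\,(k+1/2)}|\log\varepsilon|^{-k-1/2}$.

\begin{thm}\label{Thm main}
\begin{enumerate}
\item There is a constant $C$, depending only on $r$, $F$, $v$, $\eta$ and an upper bound on $\diam(D)$, such that for all $N\geq0$ and $\varepsilon\in(0,1)$,
\begin{equation}\label{Eq main}
\|R_{N,\varepsilon}\|_{\LL^2}\leq\frac{C^{N+1}}{L^{N+1/2}}\Big(N!+\frac1{N!}\|u\|_{L^{4N+2}(D_0)}^{2N+1}\Big).
\end{equation}
\item Suppose that $e^{\alpha|u|}$ is integrable on $D_0$ for some $\alpha>0$. Then there are $C,c,c'>0$ such that $\|R_{N,\varepsilon}\|_{\LL^2}\leq C^{N+1}N!\,L^{-N-1/2}$ for all $N$ and $\varepsilon$, and such that
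\[
\|R_{\lfloor c'L\rfloor,\varepsilon}\|_{\LL^2}=O(\varepsilon^c)\quad\text{as }\varepsilon\to0.
\]
\item For each fixed $N$, one has $\|R_{N,\varepsilon}\|_{H^{-\eta}}=O(L^{-N-1/2})$ as $\varepsilon\to0$, almost surely and in $L^p(d\PP)$ for every $p<\infty$.
\end{enumerate}
\end{thm}

\begin{rem}\label{Rem cases}
The function $u$ is bounded if $\omega=\CR(\cdot,D)$, if $\omega=d(\cdot,\partial D)$, or if $\omega=1$ and $D_0$ is compact. So no assumption on $\partial D$ is needed in these cases.

If $\omega=1$ and $D_0=D$, then \eqref{Eq u} means that $\Leb\{z\in D:d(z,\partial D)<\varepsilon\}$ decays faster than every power of $1/|\log\varepsilon|$. This is the assumption of \cite{Lupu}. Part (2) applies when this area is $O(\varepsilon^\beta)$ for some $\beta>0$.

Taking $F=1$ and $r=d$ gives Theorem \ref{Thm intro}. Taking $F=1$ and $r=\CR$ gives $m=1$ by \eqref{Eq X}, and we recover \cite[Theorem 5.1]{Lupu}.
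\end{rem}

\begin{rem}
Given its outer boundary $\Gamma$, an excursion cluster of the GFF is an FPS from level $2\lambda$ to level $0$ in the interior of $\Gamma$ \cite{ALS4}. The constant in \eqref{Eq main} is uniform over such subdomains. So the expansion holds for the inner Euclidean neighborhoods of excursion clusters too, with $\omega=d(\cdot,\Gamma)$.
\end{rem}

\begin{rem}\label{Rem optimal}
In Theorem \ref{Thm intro}, no truncation does better than a power of $\varepsilon$. Indeed, every $\Psi_k$ vanishes on $D\setminus A$, by \cite[Corollary 4.5]{Lupu}. For $\varepsilon$ smaller than the largest inradius of a hole, pick $z_\varepsilon\in D$ with $d(z_\varepsilon,A)=\varepsilon/2$. Test $R_{N,\varepsilon}$ against a rescaled bump function supported in the disk of center $z_\varepsilon$ and radius $\varepsilon/4$. The result is $c\varepsilon^2$, while the bump has $H^\eta$ norm $O(\varepsilon^{1-\eta})$. Hence $\|R_{N,\varepsilon}\|_{H^{-\eta}}\geq c\varepsilon^{1+\eta}$ for every $N$. A bound with $(N!)^\beta$, $0<\beta<1$, in place of $N!$ would give an error $O(\exp(-cL^{1/\beta}))$ after optimizing over $N$. So there is no such bound.
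\end{rem}

\subsection{Bounding the tails of power series}

We need a version of \eqref{Eq reexp} that remains useful where the series does not converge.

\begin{lemma}\label{Lem tail}
Let $h,y\in\R$, $L>0$ and $N\geq0$, and put $B=|h|+|y|+N+1$. Then
\[
\Big|\Theta(h,L-y)-\sum_{k=0}^{N-1}a_k\frac{Q_{2k+1}(h,y)}{L^{k+1/2}}\Big|\leq\frac{C^{N+1}B^{2N+1}}{(N+1)^NL^{N+1/2}},
\]
where $C$ is universal. For fixed $c>0$, the same bound holds for $1\wedge e^{-c(L-y)}$, with $C$ depending on $c$.
\end{lemma}

\begin{proof}
The function
\[
g(\zeta)=\sqrt{2/\pi}\,(1-y\zeta)^{-1/2}\int_0^h\exp\Big(-\frac{x^2\zeta}{2(1-y\zeta)}\Big)dx
\]
is holomorphic for $|y\zeta|<1$. If $L>|y|$, then $g(1/L)=L^{1/2}\Theta(h,L-y)$. By \eqref{Eq reexp}, its Taylor coefficients at $0$ are $g_k=a_kQ_{2k+1}(h,y)$.

Put $\varrho=(N+1)/(2B^2)$. For $|\zeta|\leq\varrho$ we have $|y\zeta|\leq1/2$, and hence $|g(\zeta)|\leq K:=2Be^{(N+1)/2}$. With $q=1/(\varrho L)$, Cauchy's estimate gives $|g_k|L^{-k}\leq Kq^k$ for all $k$.

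If $q\leq1/2$, then $L>|y|$, and the tail $\sum_{k\geq N}|g_k|L^{-k}$ is at most $2Kq^N$. If $q>1/2$, then
\[
\sum_{k<N}|g_k|L^{-k}\leq2^{N+1}Kq^N,\qquad L^{1/2}|\Theta(h,L-y)|\leq(2/\varrho)^{1/2}\leq K\leq2^NKq^N.
\]
In both cases the error is at most $2^{N+2}Kq^NL^{-1/2}$, which is the first claim.

If $|y|\geq L/2$, then $1\leq(2B/L)^{N+1/2}$. Otherwise $e^{-c(L-y)}\leq e^{-cL/2}\leq(2B/(cL))^{N+1/2}$. Since $B^{N+1/2}\leq B^{2N+1}(N+1)^{-N}$, the second claim follows.
\end{proof}

\subsection{Conditioning on the exploration}

Fix $N$ and $\varepsilon$, and let $\rho_n=\E[R_{N,\varepsilon}|\LF_n]$ for $n\geq1$.

\begin{prop}\label{Prop cond}
The field $\rho_n$ is a function, equal to $0$ outside $D_0$. For $z\in D_0$, the value $\rho_n(z)$ depends only on $(z,O_n(z),h_n(z))$. The sequence $(\rho_n(z))_{n\geq1}$ is a square-integrable martingale, and
\begin{equation}\label{Eq rho}
|\rho_n(z)|\leq\frac{C^{N+1}\big(h_n(z)+V_n(z)+|u(z)|+N+1\big)^{2N+1}}{(N+1)^NL^{N+1/2}}.
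\end{equation}
\end{prop}

\begin{proof}
Let $\E'$ denote the expectation over an independent copy of $(\Omega,\Us)$. With $s=\gamma^2/2$, we have $\E'[e^{\gamma\Us}]=\sinh\sqrt{\pi s}/\sqrt{\pi s}$. So, for small $\gamma$,
\[
e^{\gamma h-\gamma^2y/2}\;e^{-su}m(s)=\E'\big[F(\Omega)\,e^{\gamma(h+\Us)-\gamma^2(y+u+Z(\Omega))/2}\big].
\]
Compare the coefficients of $\gamma^{2k+1}$ using \eqref{Eq Q}, and apply Lemma \ref{Lem exploration}. On $D_0$ this gives
\begin{equation}\label{Eq cond Psi}
\E[\Psi_k|\LF_n]=\E'\big[F(\Omega)\,Q_{2k+1}\big(h_n+\Us,\,V_n+u+Z(\Omega)\big)\big].
\end{equation}
For fixed $z$, this is a martingale in $n$ by (E2), since $t_n$ has an exponential moment.

Next, the condition $r(O(z)-z)<\varepsilon\,\omega(z)$ is equivalent to
\[
\frac1{2\pi}\log\frac{\CR(z,O_n(z))}{r(O(z)-z)}>L-V_n(z)-u(z).
\]
Given $\LF_n$, the domain $O(z)-z$ has the law of $O^{\ns_0}$ with $O=O_n(z)-z$ and $h=h_n(z)$. Thus the bounded martingale $\E[I_\varepsilon(z)|\LF_n]$ depends only on $(z,O_n(z),h_n(z))$. By Corollary \ref{Cor one point}, it differs from
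\[
\E'\big[F(\Omega)\,\Theta\big(h_n+\Us,\,L-V_n-u-Z(\Omega)\big)\big]
\]
by at most $C(1\wedge e^{-c(L-V_n-u)})$. We bound this error by the second part of Lemma \ref{Lem tail}.

In view of \eqref{Eq cond Psi}, it remains to apply the first part of that lemma under $\E'$, with $h=h_n+\Us$ and $y=V_n+u+Z(\Omega)$. Since $|\Us|\leq2\lambda$ and $\E'[|Z(\Omega)|^q]\leq(Cq)^q$ for $q\geq1$, we obtain \eqref{Eq rho}.
\end{proof}

\subsection{Separating two points}

For distinct $z,w\in D$, define the stopping time
\[
\ns=\ns(z,w)=\min\{n\geq1:\ O_n(z)\neq O_n(w)\ \text{ or }\ h_n(z)=0\}.
\]
It is symmetric in $z$ and $w$, because two points in the same hole have the same label. Put $H=\max_{n\leq\ns}(h_n(z)+V_n(z))$. We consider $\ns$ and $H$ under the finite measure
\[
\MM=\ind_{\{z,w\in D\}}\,\LK_\eta(z-w)\,d^2z\,d^2w\,d\PP.
\]

\begin{lemma}\label{Lem separation}
For all $t\geq0$, one has $\MM(H>t)\leq Ce^{-ct}$. In particular, $\int H^q\,d\MM\leq(Cq)^q$ for $q\geq1$.
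\end{lemma}

\begin{proof}
Let $\varphi:\D\to D$ be conformal with $\varphi(0)=z$. The Schwarz lemma gives $|\varphi^{-1}(w)|\geq|z-w|/\diam(D)$. On the event $\{\ns>n\}$, we have $w\in O_n(z)$, and $O_n(z)$ is obtained from $O_1(z)$ by $n-1$ nested CLE$_4$ steps. By \eqref{Eq contraction} and the Schwarz lemma again, $\varphi^{-1}(O_n(z))\subset\delta\D$ on this event, where $\delta$ has the law of $\delta_{n-1}$. By the inequalities of Markov and Jensen,
\[
\PP(\ns>n)\leq\Big(\frac{\diam(D)}{|z-w|}\Big)^\eta\theta^{\eta(n-1)}.
\]
The function $\LK_\eta(z-w)|z-w|^{-\eta}\leq C|z-w|^{\eta-2}$ is integrable on $D^2$. Hence $\MM(\ns>n)\leq Ce^{-cn}$.

By (E2), $V_n(z)$ is stochastically dominated by the sum of $t_1$ and an independent copy of $S_{n-1}$. So $\PP(V_n(z)>t)\leq C^ne^{-ct}$. Since $V_n(z)$ is non-decreasing in $n$,
\[
\MM(V_\ns(z)>t)\leq Ce^{-cn}+C^{n+1}e^{-ct}\qquad\text{for every }n\geq1.
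\]
Taking $n=\lceil\alpha t\rceil$ with $\alpha$ small gives an exponential tail for $V_\ns(z)$. We conclude with $H\leq b+2\lambda\ns+V_\ns(z)$.
\end{proof}

\subsection{Proof of Theorem \ref{Thm main}}

\begin{proof}[Proof of (1)]
Fix distinct $z,w\in D_0$. On the event $\{\ns\leq j\}$, either the two points lie in different holes of $A^{(j)}$, or they lie in a hole that is no longer modified. By (E1) and Proposition \ref{Prop cond}, the increments $\rho_{j+1}(z)-\rho_j(z)$ and $\rho_{j+1}(w)-\rho_j(w)$ are then centered and independent given $\LF_j$. By orthogonality of martingale increments,
\[
\E[\rho_n(z)\rho_n(w)]=\E[\rho_{n\wedge\ns}(z)\rho_{n\wedge\ns}(w)].
\]
Integrate against $\LK_\eta$, and use $|xy|\leq(x^2+y^2)/2$ together with the symmetry of $\ns$. With \eqref{Eq rho}, this gives
\[
\|\rho_n\|_{\LL^2}^2\leq\int\rho_{n\wedge\ns}(z)^2\,d\MM\leq\frac{C^{2N+2}}{(N+1)^{2N}L^{2N+1}}\int_{\{z\in D_0\}}\big(H+|u(z)|+N+1\big)^{4N+2}\,d\MM.
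\]
We have $\int_D\LK_\eta(z-w)\,d^2w\leq C$. So, by Lemma \ref{Lem separation}, the last integral is at most
\[
C^{N+1}\Big((N+1)^{4N+2}+\|u\|^{4N+2}_{L^{4N+2}(D_0)}\Big).
\]
Since $N!\leq(N+1)^N$ and $(N+1)^{N+1}\leq C^{N+1}N!$, the right-hand side of \eqref{Eq main} bounds $\|\rho_n\|_{\LL^2}$ for every $n$.

Finally, $R_{N,\varepsilon}\in\LL^2$ is measurable with respect to $\sigma(A)=\bigvee_n\LF_n$. Hence $\rho_n\to R_{N,\varepsilon}$ in $\LL^2$, and \eqref{Eq main} follows.
\end{proof}

\begin{proof}[Proof of (2)]
The assumption gives $\|u\|_{L^q(D_0)}\leq Cq$ for $q\geq1$, so the first bound follows from (1). With the constant $C$ of that bound, take $N=\lfloor L/(eC)\rfloor$. For $L\geq1$, the error is then at most $C(CN/L)^N\leq Ce^{-N}$, which is $O(\varepsilon^c)$.
\end{proof}

\begin{proof}[Proof of (3)]
For $K>N$ and $L\geq1$, the difference $R_{N,\varepsilon}-R_{K,\varepsilon}=\sum_{N\leq k<K}a_k\Psi_kL^{-k-1/2}$ is $O(L^{-N-1/2})$, almost surely and in every $\LL^p$. So it suffices to prove the required bound for $R_{K,\varepsilon}$, for some $K>N$.

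Let $p>2$. For $L\geq1$, the norm $\|R_{K,\varepsilon}\|_{\LL^{2p}}$ is bounded in $\varepsilon$. By H\"older's inequality and (1),
\[
\|R_{K,\varepsilon}\|_{\LL^p}\leq\|R_{K,\varepsilon}\|_{\LL^2}^{\frac1{p-1}}\,\|R_{K,\varepsilon}\|_{\LL^{2p}}^{\frac{p-2}{p-1}}\leq C_{K,p}\,L^{-\frac{K+1/2}{p-1}}.
\]
It is enough to take $K$ large.

For the almost sure bound, we may assume that $F\geq0$, since $F^+$ and $F^-$ are weights and everything is linear in $F$. Take $K=2N+1$. Regard $I_\varepsilon$ and $R_{K,\varepsilon}$ as functions $I(L)$ and $R(L)$ of $L$, and put $P(L)=I(L)-R(L)$. Let $L_i=i^{1/(N+1)}$, so that $L_{i+1}-L_i\leq L_i^{-N}$. By (1),
\[
\sum_{i\geq1}L_i^{2N+1}\,\E\big[\|R(L_i)\|^2_{H^{-\eta}}\big]\leq C_N\sum_{i\geq1}i^{-2}<\infty.
\]
Hence $\|R(L_i)\|_{H^{-\eta}}=o(L_i^{-N-1/2})$ almost surely.

Now let $L\in[L_i,L_{i+1}]$. Since $\|P'(L)\|_{H^{-\eta}}=O(L^{-3/2})$, we have $\|P(L)-P(L_i)\|_{H^{-\eta}}=O(L_i^{-N-3/2})$. Moreover $0\leq I(L_i)-I(L)\leq I(L_i)-I(L_{i+1})$, and the kernel $\LK_\eta$ is positive. Therefore
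\[
\|I(L_i)-I(L)\|_{H^{-\eta}}\leq\|R(L_i)\|_{H^{-\eta}}+\|R(L_{i+1})\|_{H^{-\eta}}+\|P(L_i)-P(L_{i+1})\|_{H^{-\eta}}.
\]
Combining these bounds gives $\|R(L)\|_{H^{-\eta}}=o(L^{-N-1/2})$ almost surely.
\end{proof}

\section{The shapes of the small holes and the constants of the expansion}\label{Sec shapes}

\subsection{Asymptotic independence of the shapes}

Let $\mathsf m_\varepsilon$ be the random measure on $D\times\mathfrak K$ obtained as the image of
\[
\tfrac12|\log\varepsilon|^{1/2}\,\ind_{\{z\in D\setminus A,\ d(z,A)<\varepsilon\}}\,d^2z
\]
under $z\mapsto(z,[O(z)-z])$. We also write $\hat\mu$ for the law of $[\Omega]$.

\begin{thm}\label{Thm shapes}
Almost surely, $\mathsf m_\varepsilon\to\nu_A\otimes\hat\mu$ vaguely on $D\times\mathfrak K$. If $\Leb\{z\in D:d(z,\partial D)<\varepsilon\}=o(|\log\varepsilon|^{-1/2})$, then the convergence is weak, and the conclusion of Theorem \ref{Thm shapes intro} holds.
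\end{thm}

\begin{proof}
Let $f\in C_c^\infty(D)$, and let $\mathsf f$ be a Lipschitz function on $\mathfrak K$. Apply Theorem \ref{Thm main}(3) with $N=1$, $r=d$, $\omega=1$, $F(O)=\mathsf f([O])$, and $D_0\subset D$ a compact neighborhood of the support of $f$. Here $\Psi_0=\hat\mu[F]\,\ind_{D_0}\psi_1$. So, almost surely,
\[
\int f\otimes\mathsf f\;d\mathsf m_\varepsilon=(\nu_A,f)\,\hat\mu[\mathsf f]+O(|\log\varepsilon|^{-1}).
\]
Countably many such products determine vague convergence, which proves the first claim.

Under the boundary assumption, the total mass of $\mathsf m_\varepsilon$ converges a.s.\ to $\nu_A(A)>0$, by \cite{ALS1}; see \cite[Theorem 2.4]{Lupu}. Also $\nu_A(\partial D)=0$, because $\E[\nu_A]=v\ind_D$. So no mass escapes, and the convergence is weak. Given $A$, the sampled pairs of a point and a shape are i.i.d., with law proportional to $\mathsf m_\varepsilon$. Their conditional joint law thus converges a.s.\ to $\big((\nu_A/\nu_A(A))\otimes\hat\mu\big)^{\otimes n}$.
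\end{proof}

\subsection{Comparison with the conjectured constants}\label{Subsec comparison}

Take $F=1$, and write $m(s)=\sum_jm_j(-s)^j/j!$. By \eqref{Eq X} and \eqref{Eq m},
\[
m(s)\,\hat\mu[e^{-sX}]=\hat\mu[e^{-s(X+Y)}].
\]
Comparing coefficients gives, with the covariance taken under $\hat\mu$,
\begin{equation}\label{Eq m012}
m_0=1,\qquad m_1=\hat\mu[Y],\qquad m_2=\hat\mu[Y^2]+2\Cov(X,Y).
\end{equation}
On $D_0$ we have $M_1=m_1+u$ and $M_2=m_2+2m_1u+u^2$. For $D_0=D$, the expansion starts with
\[
I_\varepsilon=\frac{2\nu_A}{|\log\varepsilon|^{1/2}}-\frac{2\pi}3\,\frac{\psi_3-3M_1\nu_A}{|\log\varepsilon|^{3/2}}+\frac{\pi^2}5\,\frac{\psi_5-10M_1\psi_3+15M_2\nu_A}{|\log\varepsilon|^{5/2}}+O(|\log\varepsilon|^{-7/2}).
\]

Conjecture 9.2 of \cite{Lupu} is our expansion for $r=d$, with $m_j$ replaced by $\hat\mu[Y^j]$. By \eqref{Eq m012}, its first two terms are correct. Its third term is correct if and only if $\Cov(X,Y)=0$. It is correct to all orders if and only if $\hat\mu[e^{-s(X+Y)}]=\hat\mu[e^{-sX}]\,\hat\mu[e^{-sY}]$ near $s=0$.

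\begin{prop}\label{Prop comparison}
\begin{enumerate}
\item For $r=d$, the variables $X$ and $Y$ are not independent under $\hat\mu$.
\item For $r=\capa$, one has $m_j=(-\pi)^jj!/(2j+1)!$ for all $j$.
\item For $r=\capa$ and for $r=\diam$, one has $\Cov(X,Y)<0$. So replacing $m_j$ by $\hat\mu[Y^j]$ gives a wrong third term for these gauges.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Normalize $\CR(O)=1$, and write $\phi_O(w)=w+\sum_{n\geq2}c_nw^n$. By \eqref{Eq classical},
\[
1+\sum_{n\geq2}n|c_n|^2=\Leb(O)/\pi\leq e^{4\pi X(O)}.
\]
So $X(O)\to0$ forces $\phi_O$ to converge locally uniformly to the identity, and hence $Y(O)\to0$. The Laplace transform \eqref{Eq X} decays subexponentially, so $\hat\mu(X<x)>0$ for every $x>0$. Independence would therefore imply $Y=0$ a.s. By the equality case of the Schwarz lemma, $O$ would then be a disk centered at $0$. This would give $X=0$, contradicting \eqref{Eq X}.

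(2) Here $Z=0$, so $m(s)=\sinh\sqrt{\pi s}/\sqrt{\pi s}$.

(3) By \eqref{Eq X}, $\Var X=\pi^2/90$. In both cases $Y=Z-X$. By \eqref{Eq classical}, $Z$ takes its values in an interval of length at most $(\log2)/(2\pi)$, so $\sqrt{\Var Z}\leq(\log2)/(4\pi)$. Therefore
\[
\Cov(X,Y)\leq\frac\pi{\sqrt{90}}\Big(\frac{\log2}{4\pi}-\frac\pi{\sqrt{90}}\Big)<0.\qedhere
\]
\end{proof}

\section{Open questions}\label{Sec open}

\subsection{The Euclidean covariance}
For $r=d$, we expect that $\Cov(X,Y)>0$, since both variables measure how far the loop is from a centered circle. We have no proof of this. By \eqref{Eq m012}, it would show that the constants of \cite[Conjecture 9.2]{Lupu} are wrong at the third term.

\subsection{The best power of $\varepsilon$}
Theorem \ref{Thm main}(2) and Remark \ref{Rem optimal} place the error of the best truncation between two powers of $\varepsilon$. What is the exact exponent, and how does it depend on $\eta$?

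\end{document}
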